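\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Exact Bounds for Pseudoshattering Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two words in $[b]^k$ form a cyclic pair if the pairs of symbols that they show
in a common coordinate, viewed as edges of a bipartite graph, contain a cycle.
Alon and Sivashankar constructed a family of pairwise cyclic words and
conjectured that it is a largest one once $k$ is large in terms of $b$.  This
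was known for $b=2$, for $k\equiv0\pmod b$, and for $b=3$ with
$k\equiv-1\pmod 3$.

We prove the conjecture for every $b$ when $k\equiv-1$ or $k\equiv-2\pmod b$.
In particular, it holds in full for $b=3$.  We also improve the upper bound in
each of the remaining residue classes.  For fixed $b$ and large
$q=\lfloor k/b\rfloor$, the relative gap between the bounds drops from $O(b/q)$
to $O((\log b)^2/q)$.  The proofs pass from permutation packing to an
isoperimetric problem on $[b]^{\mathbb N}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $[m]=\{1,\dots,m\}$.  Two columns of a binary matrix are shattered if all
four binary patterns occur in their rows.  For matrices over $[b]$, the
Daniely--Shalev-Shwartz dimension \cite{DS} leads to the notion of
pseudo-shattering, which for two columns $x,y\in[b]^k$ can be described as
follows.  Let $G(x,y)$ be the simple bipartite graph on two copies of $[b]$
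whose edges are the pairs $(x_t,y_t)$, $t\in[k]$.  The columns are
pseudo-shattered, or form a \emph{cyclic pair}, when $G(x,y)$ has a cycle.

A \emph{clique} is a family of pairwise cyclic words, and $m_b(k)$ is the largest
size of a clique in $[b]^k$.  Alon and Sivashankar \cite{AS} introduced this
parameter.  They observed that the largest possible number of pseudo-shattered
pairs of columns in a $k\times n$ matrix over $[b]$ is the Tur\'an number
$t(n,m_b(k))$.  The value of $m_2(k)$ goes back to Kleitman and Spencer \cite{KS}.

Write $k=bq+r$ with $0\le r<b$.  Let $s_i=q$ for $i\le b-r$ and $s_i=q+1$ for
$b-r<i\le b$.  Consider the words in which each symbol $i$ occurs $s_i$ times
and the symbols make their first appearances in increasing order.  It is shown
in \cite{AS} that these words form a clique of size
\begin{equation}\label{eq:N}
N_b(k)=\prod_{i=1}^{b}\binom{s_i+\cdots+s_b-1}{s_i-1},
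\end{equation}
and it is conjectured there that $m_b(k)=N_b(k)$ for every $b$ and all
sufficiently large $k$.  The same paper proves this for $r=0$ and for
$(b,r)=(3,2)$.  For $r\geq1$, its strongest general bound, obtained by Katona's
cycle method \cite{Katona}, gives
\begin{equation}\label{eq:old}
\frac{m_b(k)}{N_b(k)}\le 1+\frac{\kappa-r/b+o(1)}{q},
\qquad\text{where}\quad \kappa=r\sum_{i=r+1}^{b}\frac1i.
\end{equation}
Two obstacles are singled out in \cite{AS}.  The cycle method does not control
words that omit a symbol, and for $1\le r\le b-2$ it is not tight even for words
that use every symbol.  We know of no later progress on the conjecture.

Our main result, Theorem~\ref{thm:main}, is that for every $b$,
\[
m_b(k)=N_b(k)\qquad\text{for all large }k\equiv-1,-2\pmod b.
\]
This overcomes the first obstacle for $r=b-1$ and both obstacles for $r=b-2$.
Together with the case $r=0$, it proves the conjecture for $b=3$.  The classes
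$1\le r\le b-3$ remain open, but Theorem~\ref{thm:all} improves \eqref{eq:old}
in each of them.  The coefficient of $1/q$ in \eqref{eq:old} is of order $b$
when $r$ is near $b/2$.  Ours is $O((\log b)^2)$ for all $r$, and is bounded when
$r/b$ is bounded away from zero.

In Section~\ref{sec:packing} we add weights to the permutation packing of
\cite{AS}, and show that a large clique is nearly closed under transpositions.
In Section~\ref{sec:limit} we deduce that a sequence of large cliques has a
limit, a function on $[b]^{\mathbb N}$ whose influences control the second-order
term of the count.  Section~\ref{sec:cost} studies these functions and proves
the general bound.  Section~\ref{sec:exact} returns to finite cliques and proves
the exact result.

The plan of approximating a family by a junta and then removing the error
follows the junta method of Dinur and Friedgut \cite{DF} and of Keller and
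Lifshitz \cite{KL}.  We rely on the multislice theorems of Filmus, O'Donnell,
and Wu \cite{FOW}.  We find an influential coordinate by looking at the first
Fourier level, in the spirit of Friedgut, Kalai, and Naor \cite{FKN}.

\section{A Weighted Permutation Packing}\label{sec:packing}

From now on $b$ and $1\le r<b$ are fixed and $q$ is large.  Put
\[
Q=q+1,\qquad j=b-r,\qquad\text{so that}\quad k=bQ-j.
\]
The letter $K$ denotes a positive constant that depends only on $b$ and may
change from one occurrence to the next.  We identify a word with the partition
of $[k]$ into its nonempty level sets.  A clique $C$ is then a family of
partitions with at most $b$ blocks, which we call its \emph{members}.

\begin{lemma}\label{lem:tree}
Suppose that all blocks of the partitions $P$ and $P'$ are connected in one
forest on the vertex set $[k]$.  Then $P$ and $P'$ do not form a cyclic pair.
\end{lemma}

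\begin{proof}
The intersection graph of a family of subtrees of a tree is chordal
\cite{Buneman,Gavril}, and a bipartite chordal graph has no cycle.
\end{proof}

A partition \emph{covers} an ordering if each of its blocks is an interval in
that ordering.  By Lemma~\ref{lem:tree}, an ordering of $[k]$ is covered by at
most one member, as in \cite{AS}.  It is \emph{uncovered} if no member covers it.
A member is \emph{regular} if it has exactly $b$ blocks, all of size between
$3Q/4$ and $5Q/4$.  An ordering is \emph{vacant} if no regular member covers it.

\subsection{Weights and waste}

We work in two settings.  In the first, $A=\varnothing$ and $(b',j')=(b,j)$.
The second is used only when $j=2$.  In it, $A$ is a $q$-subset of $[k]$
containing $1$, and $(b',j')=(b-1,1)$.  In both, $V=[k]\setminus A$ has $b'Q-j'$
elements.  We consider the random ordering $\sigma=\alpha\rho$ of $[k]$.  Here
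$\alpha$ is a uniform ordering of $A$ beginning with $1$ (empty if
$A=\varnothing$), and $\rho$ is an independent uniform ordering of $V$.

A member is \emph{native} if $A$ is empty or is one of its blocks.  We regard
native members as partitions of $V$, and write $C_A$ for their set.  For a
partition $P$ of $V$, let $\mu(P)$ be the probability that $P$ covers $\rho$.
Call $P$ \emph{balanced} if it has $j'$ blocks of size $q$ and $r$ blocks of size
$Q$, and let $\mu_0$ be the value of $\mu$ on such partitions.

For a partition $P$ of $[k]$, let $n(P)$ be the number of orderings of $[k]$ that
it covers.  In the second setting we count only those beginning with $1$.  Let
$n_0$ be the value of $n$ on balanced native partitions.  The \emph{weight}
$w=w(\sigma)$ is $n_0/n(P)$ if the member $P$ covers $\sigma$, and is $0$ if
$\sigma$ is uncovered.  For native $P$ it equals $\mu_0/\mu(P)$.  For an integer
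vector $d$, put
\[
s(d)=\sum_a d_a(d_a-1)/2.
\]

\begin{lemma}\label{lem:weights}
We have $w\le1+1/q$ always, and $w\le Q^{-2}$ if $\sigma$ is vacant.  If $\sigma$
is covered by a native member whose blocks in $V$ have sizes
$Q-d_1,\dots,Q-d_{b'}$, then $1-w\ge s(d)/(Q+s(d))$.  For bounded $d$ we have
$1-w=s(d)/Q+O(Q^{-2})$.
\end{lemma}

\begin{proof}
Write $(Q-t)!=Q!\,Q^{-t}\phi(t)$.  Then $\phi(t)=\prod_{i=0}^{t-1}(1-i/Q)^{-1}$ for
$t\ge0$ and $\phi(t)=\prod_{i=1}^{-t}(1+i/Q)$ for $t<0$.  Thus
$\phi(t)\ge1+t(t-1)/(2Q)$, with error $O(Q^{-2})$ for bounded $t$.  The last two
claims follow from $1/w=\prod_a\phi(d_a)$.

If an irregular member is padded with empty blocks to a total of $b$, one of its
blocks has size $Q-t$ with $|t|>Q/4$.  Then $\phi(t)$ is exponentially large in
$Q$, and so $w$ is exponentially small.  Finally, for a regular member $P$ in the
second setting, $\phi\ge1$ gives $n(P)\ge(b-1)!\,Q!^bQ^{-3}=n_0q/Q$.
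\end{proof}

Define
\[
\omega=1-\E w,\qquad \omega^+=\E(1-w)_+,\qquad \gamma=1-|C_A|\mu_0.
\]
We call $\omega$ the \emph{waste}.  Native members contribute $1-\gamma$ to $\E w$,
and their weights are at most $1$.  Hence $\sigma$ is covered by a native member
with probability at least $1-\gamma$, and
\begin{equation}\label{eq:plus}
\omega^+\le\omega+\gamma/q,\qquad \Pr[\sigma\text{ is vacant}]\le2\omega^+.
\end{equation}
In the first setting $\omega=\gamma=1-|C|\mu_0$.  By \eqref{eq:N}, the waste of the
construction on $V$ is
\begin{equation}\label{eq:natural}
\omega^*:=1-N_{b'}(|V|)\mu_0=1-\prod_{i=r+1}^{b'}\frac{iq}{iq+r}
=\frac{\kappa}{Q}+O(Q^{-2}),
\end{equation}
where $\kappa$ is defined as in \eqref{eq:old}, with $b'$ in place of $b$.

\subsection{Transpositions}

\begin{lemma}\label{lem:swap}
Let $P$ be a uniform ordered partition of $V$ into $b'$ blocks of prescribed
sizes, each at least $2$.  Let $P'$ be its image under a uniform transposition of
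$V$.  For every family $\mathcal H$ of partitions of $V$,
\[
\Pr[P\in C_A,\ P'\in\mathcal H\setminus C_A]\le
b\Pr[\sigma\text{ is uncovered and some partition in $\mathcal H$ covers }\rho].
\]
\end{lemma}

\begin{proof}
We may condition on the indices of the blocks containing the transposed elements
$u$ and $v$, and assume that they are $1$ and $2$.  Write
$P'=(B_1,\dots,B_{b'})$ with $u\in B_1$ and $v\in B_2$.  Order each block at
random, subject to $u$ being last in $B_1$ and $v$ being first in $B_2$.  With a
bar denoting reversal, consider the orderings
\[
\rho_t=B_3\cdots B_t\,B_1B_2\,B_{t+1}\cdots B_{b'}\quad(2\le t\le b'),
\qquad \rho'=B_3\cdots B_{b'}\,\bar B_2\bar B_1.
\]
Each of them is uniformly distributed and is covered by $P'$.  So it suffices to
prove the following: if $P\in C_A$, and all the $\alpha\rho_t$ and $\alpha\rho'$
are covered, by members $R_t$ and $R'$ respectively, then $P'\in C_A$.

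Each of these members separates $u$ from $v$.  Otherwise it would also cover the
ordering with $u$ and $v$ exchanged, and would therefore be $P$.  But $P$ covers
none of the displayed orderings.

Let $R=R_{b'}$.  View sequences as paths, and join the first vertices of $B_1$ and
of $\bar B_2$ to the last vertex of $\alpha B_3\cdots B_{b'}$, if there is one.
The blocks of $R$ and $R'$ are connected in this forest, so $R=R'$.  Consequently
$B_1$ and $B_2$ are both unions of blocks of $R$.

For $t<b'$, start again from the paths $\alpha B_3\cdots B_{b'}$, $B_1$, and $B_2$.
Join the first vertex of $B_1$ to the last vertex of $\alpha B_3\cdots B_t$, if there
is one, and join the last vertex of $B_2$ to the first vertex of $B_{t+1}$.  This
forest shows that $R_t=R$.  Hence no block of $R$ meets both
$\alpha B_3\cdots B_t$ and $B_{t+1}\cdots B_{b'}$.  It follows that $A$ and all the
$B_t$ are unions of blocks of $R$.  Since $R$ has at most $b$ blocks, it is native
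and equals $P'$.
\end{proof}

\section{A Limiting Problem}\label{sec:limit}

Let $x$ be uniform in $[b]^{\mathbb N}$, and let $x^{i\to a}$ be $x$ with its $i$th
coordinate set to $a$.  For a function $f$, write
$\Delta_i^{ac}f=f(x^{i\to a})-f(x^{i\to c})$.

\begin{definition}
A \emph{$(b,j)$-rule} is a square-integrable function
$d:[b]^{\mathbb N}\to\mathbb Z^b$ such that, almost surely,
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\sum_a d_a(x)=j$;
\item $d_{\pi(a)}(\pi x)=d_a(x)$ for every permutation $\pi$ of the symbols;
\item $\sum_{u\in S}\Delta_i^{ac}d_u\ge0$ whenever $a\in S\subseteq[b]\setminus\{c\}$.
\end{enumerate}
Put $\chi_i=\E\,d_{x_i}(x)-j/b$.  The \emph{cost} of $d$ is $W=\Gamma+T$, where
\[
\Gamma=\sum_i\chi_i,\qquad T=\E\,s(d).
\]
Coordinate $i$ is a \emph{dictator} if almost surely $d(x)\in\{0,1\}^b$ and
$d_{x_i}(x)=1$.
\end{definition}

One should think of $Q-d_a$ as the size of the block with symbol $a$.  The
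construction corresponds to the rule in which $d(x)$ is the indicator of the first
$j$ distinct symbols of $x$.  That rule has cost $\kappa$.

Abbreviate $\Delta_u=\Delta_i^{ac}d_u$.  Apply (R3) to the set consisting of $a$ and
all $u\ne c$ with $\Delta_u<0$.  Then apply it to the complement of the set
consisting of $c$ and all $u\ne a$ with $\Delta_u>0$.  This gives
\begin{equation}\label{eq:cone}
\Delta_a\ge0\ge\Delta_c,\qquad \sum_{u\ne a,c}|\Delta_u|\le\Delta_a-\Delta_c.
\end{equation}
By (R1) and (R2),
\begin{equation}\label{eq:mean}
\E\Delta_a=-\E\Delta_c=\frac{b}{b-1}\chi_i,\qquad \E\Delta_u=0\quad(u\ne a,c).
\end{equation}

We use the following small-set expansion and junta theorems.

\begin{theorem}[Filmus, O'Donnell, and Wu \cite{FOW}]\label{thm:FOW}
Let $2\le\ell\le b$, and let $\mathcal M\subseteq[\ell]^n$ consist of the words in
which each symbol occurs a prescribed number of times, at least $n/(2b)$.  Let
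$\mathcal A\subseteq\mathcal M$ have density $y$.  Let $\partial\mathcal A$ be the
probability that a uniform word of $\mathcal M$ lies in $\mathcal A$ and is moved
out of $\mathcal A$ by a uniform transposition of coordinates.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial\mathcal A\ge y\ln(1/y)/(Kn)$.
\item If $\partial\mathcal A\le L/n$ and $\eps>0$, then $\mathcal A$ differs in density
at most $\eps$ from a set that depends on $O_{b,L,\eps}(1)$ coordinates.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:limit}
In either setting, suppose that $\gamma\to0$ and $Q\omega\to W_0<\infty$ along a
sequence of cliques with $q\to\infty$.  Then there is a $(b',j')$-rule of cost at
most $W_0$ with the following property.  If it has a dictator, then along a
subsequence there are elements $v\in V$ such that, with probability $1-o(1)$,
$\sigma$ is covered by a balanced native member in which $v$ lies in a block of size
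$q$.
\end{proposition}

\begin{proof}
By \eqref{eq:plus}, $Q\omega^+\le W_0+o(1)$.  If $\rho$ is covered by a regular native
member, let $D(\rho)$ be the vector for which its blocks have sizes
$Q-D_1,\dots,Q-D_{b'}$ from left to right.  Then $D$ is defined with probability
$1-o(1)$, and Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:tight}
\Pr[s(D)\ge L]\le W_0/L+o(1)\qquad\text{for every fixed }L>0.
\end{equation}

\medskip\noindent
\emph{Constructing the rule.}
For a fixed $e\in\mathbb Z^{b'}$ with sum $j'$, let $\mathcal M_e$ be the set of ordered
partitions of $V$ with block sizes $Q-e_a$, viewed as words.  Let $C^e$ be the set of
native members in $\mathcal M_e$.  By Lemma~\ref{lem:swap},
$\partial C^e\le b\omega^+=O(1/Q)$.  So, for each $t\in\mathbb N$, the set $C^e$ is
within $1/t$ of a set $\Lambda_{e,t}$ depending on boundedly many elements of $V$.

Enumerate the pairs $(e,t)$.  List $V$ as $v_1,v_2,\dots$, starting with the elements
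needed for the first pair, then those needed for the second, and so on.  After
passing to a diagonal subsequence, each $\Lambda_{e,t}$ is eventually a fixed subset of
$[b']^{\mathbb N}$ that depends on finitely many coordinates.  Any fixed number of
coordinates of a uniform word in $\mathcal M_e$ are asymptotically independent and
uniform.  Hence $\Lambda_{e,t}$ converges in measure to a set $\Lambda_e$ as
$t\to\infty$.

Let $x_i(\rho)=a$ if the position of $v_i$ in $\rho$ lies in $((a-1)Q,aQ]$.  Cutting
$\rho$ into intervals of lengths $Q-e_a$ gives a uniform word of $\mathcal M_e$.  With
probability $1-o(1)$ it agrees with $x(\rho)$ in any fixed number of coordinates.
Thus the events $D(\rho)=e$ and $x(\rho)\in\Lambda_{e,t}$ differ with probability at
most $1/t+o(1)$.  With \eqref{eq:tight}, this shows that the sets $\Lambda_e$ partition
$[b']^{\mathbb N}$ up to null sets.  Set $d=e$ on $\Lambda_e$.  For every $\eps>0$ there
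is then a function $d^\eps$ of finitely many coordinates such that
\begin{equation}\label{eq:approx}
\Pr[d(x)\ne d^\eps(x)]\le\eps,\qquad \Pr[D(\rho)\ne d^\eps(x(\rho))]\le\eps+o(1).
\end{equation}
Properties (R1) and (R2) are inherited from the sets $C^e$.  The assertion about
dictators follows from \eqref{eq:approx}.

\medskip\noindent
\emph{Moving one element across a cut.}
Fix $i$, $a<b'$, and $L$.  Take a uniform ordering of $V\setminus\{v_i\}$, and let
$\rho_p$ be obtained by inserting $v_i$ in position $p$.  Choose $p^-$ and $p^+$
uniformly among the positions in $((a-1)Q,aQ]$ and in $(aQ,(a+1)Q]$, respectively, and put
$D^\pm=D(\rho_{p^\pm})$.  By \eqref{eq:approx}, the pair $(D^-,D^+)$ converges in
distribution to $(d(x^{i\to a}),d(x^{i\to a+1}))$.

Suppose that $\|D^\pm\|_\infty\le L$ and that $p^\pm$ are at distance more than $bL$ from
the multiples of $Q$.  Let $P^\pm$ be the covering members, and put
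$t^\pm=aQ-\sum_{u\le a}D^\pm_u$.  The positions $p$ for which $P^-$ covers $\rho_p$ form
the interval occupied by its $a$th block, which ends at $t^-$.  For $P^+$ they form the
interval occupied by its $(a+1)$st block, which starts at $t^++1$.  These intervals
are different, so $P^-\ne P^+$, and therefore the intervals are disjoint.  Hence
\[
\sum_{u\le a}(D^-_u-D^+_u)=t^+-t^-\ge0.
\]
Letting $L\to\infty$ and using (R2) proves (R3).

Moreover, $\alpha\rho_p$ is vacant for $t^-<p\le t^+$.  Indeed, a member covering it
differs from $P^\pm$, and continues to cover it when $v_i$ is moved within its block.
That block must therefore lie within the positions $(t^-,t^+]$, so it has at most $2bL$
elements.

\medskip\noindent
\emph{Bounding the cost.}
Let $Z_{i,a}=\sum_{u\le a}\Delta_i^{a,a+1}d_u$ if $d(x^{i\to a})$ and $d(x^{i\to a+1})$ both
have sup norm at most $L$, and let $Z_{i,a}=0$ otherwise.  We have shown that, with
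probability at least $(\E Z_{i,a}-o(1))/|V|$, the ordering $\sigma$ is vacant and $v_i$ is
within $bL$ of position $aQ$ in $\rho$.  Two such events occur together with probability
$O(Q^{-2})$.  Adding the contribution of the regular native members to $\omega^+$, we get,
for every $n$,
\[
W_0\ge\frac1{b'}\sum_{i\le n}\sum_{a<b'}\E Z_{i,a}+\E\bigl[s(d);\ \|d\|_\infty\le L\bigr].
\]
In particular, $d$ is square-integrable.  By \eqref{eq:mean},
$\sum_a\E Z_{i,a}\to b'\chi_i$ as $L\to\infty$.  Letting $n\to\infty$ gives $W_0\ge\Gamma+T$.
\end{proof}

\section{Bounding the Cost of a Rule}\label{sec:cost}

In this section $d$ is a $(b,j)$-rule of finite cost.  We use several standard
inequalities on product spaces, for which see \cite[Chapters 2 and 8]{OD}.  They extend to
countably many coordinates by conditioning on the first $n$ and letting $n\to\infty$.  Put
\[
I_{ac}(f)=\frac1b\sum_i\E|\Delta_i^{ac}f|,\qquad
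X(f)=\sum_{a>1}I_{1a}(f),\qquad Y(f)=\sum_{1<a<c}I_{ac}(f).
\]
Let $g_{ac}=d_a-d_c$ and $J=\{a:d_a\ge1\}$, and let $F_a$ be the indicator of $a\in J$.  By
\eqref{eq:cone} and \eqref{eq:mean},
\begin{equation}\label{eq:sums}
\sum_{a<c}I_{ac}(g_{ac})=b\Gamma,\qquad X(F_1)\le X(d_1)=\Gamma.
\end{equation}

\subsection{Two influence inequalities}

\begin{lemma}\label{lem:pair}
Let $\tau$ exchange the symbols $a$ and $c$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every integrable $f$ satisfies $I_{ac}(f)\ge\frac12\E|f(x)-f(\tau x)|$.
\item Let $U\subseteq[b]\setminus\{a,c\}$.  Put $\theta=1$ if $|U|\le1$, and $\theta=3/4$
otherwise.  Then
\[
I_{ac}(g_{ac})\ge\Pr[d_a\ne d_c]+\frac\theta2\sum_{u\in U}I_{ac}(F_u).
\]
This also holds after one coordinate is fixed to a symbol other than $a$ and $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pass from $x$ to $\tau x$ one coordinate at a time.  Every intermediate word is
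uniform, and each coordinate changes with probability $2/b$.

For (ii), take unit vectors $z_0,z_1$ with inner product $1/2$, and let
\[
H=\operatorname{sgn}(g_{ac})\bigotimes_{u\in U}z_{F_u}.
\]
Then $H(\tau x)=-H(x)$.  Condition on the set of coordinates with a symbol in $\{a,c\}$
and on the values of all the other coordinates.  On the resulting Boolean cube $H$ has mean
zero, so the Poincar\'e inequality gives, after averaging,
\[
\Pr[d_a\ne d_c]=\E\|H\|^2\le\frac1{2b}\sum_i\E\|\Delta_i^{ac}H\|^2.
\]
Let $\delta=\Delta_i^{ac}g_{ac}$, and let $t$ be the number of $u\in U$ with
$\Delta_i^{ac}F_u\ne0$.  By \eqref{eq:cone}, $t\le\delta$.  It remains to check that
$\|\Delta_i^{ac}H\|^2\le2\delta-\theta t$.

If both values of $g_{ac}$ vanish, then both sides are zero.  If exactly one vanishes, the
left side is $1\le\delta$.  If they have the same sign, it is $2-2^{1-t}\le t$.  If they have
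opposite signs, it is $2+2^{1-t}$, and $\delta\ge\max\{2,t\}$.  This is at most $2\delta-t$ for
$t\le1$, and at most $5/2\le2\delta-3t/4$ for $t\ge2$.
\end{proof}

\begin{lemma}\label{lem:level}
Let $h$ be $\{0,1\}$-valued and invariant under permutations of the symbols $2,\dots,b$.
Suppose that the $\Delta_i^{1a}h$ are all nonnegative or all nonpositive.  Put
$\delta_i=|\E h(x^{i\to1})-\E h|$ and $\eta=\frac b{b-1}\sup_i\delta_i$.  Then
$X(h)=\sum_i\delta_i$ and
\[
(1+\eta)X(h)+Y(h)\ge2b\Var h.
\]
\end{lemma}

\begin{proof}
By symmetry and monotonicity, $\E|\Delta_i^{1a}h|=b\delta_i/(b-1)$, which gives the formula
for $X(h)$.  The first level of the Efron--Stein decomposition of $h$ has squared norm
$\sum_i\delta_i^2/(b-1)\le\eta X(h)/b$.  The sum of the squared norms of all levels, each
multiplied by its degree, is $(X(h)+Y(h))/b$.  This sum is at least $2\Var h$ minus the
squared norm of the first level.
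\end{proof}

The function $\sum_{a<c}|d_a-d_c|$ is symmetric and convex.  Among integer vectors with sum
$j$ it is therefore smallest on those in $\{0,1\}^b$.  So \eqref{eq:sums} and
Lemma~\ref{lem:pair}(i) give
\begin{equation}\label{eq:basic}
\Gamma\ge jr/b.
\end{equation}
Next put $V_0=\E|J|(b-|J|)/b$, and note that $V_0\le b\Var F_1$ by concavity.  Summing
Lemma~\ref{lem:pair}(ii) over all pairs, with $U=[b]\setminus\{a,c\}$, gives
$\Gamma\ge V_0+\theta Y(F_1)/2$.  Combining this with \eqref{eq:sums} and
Lemma~\ref{lem:level} for $F_1$, we obtain
\begin{equation}\label{eq:global}
\Gamma\ge\frac{2+2/\theta}{1+\eta+2/\theta}\,V_0,\qquad
\eta=\frac b{b-1}\Bigl(\sup_i\Pr[x_i\in J]-\frac{\E|J|}b\Bigr),
\end{equation}
where $\theta=1$ for $b\le3$ and $\theta=3/4$ for $b\ge4$.

\begin{theorem}\label{thm:dictator}
If $j\in\{1,2\}$ and $j<b$, then every $(b,j)$-rule of cost at most $\kappa$ has a dictator.
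\end{theorem}

\begin{proof}[Proof for $j=1$]
Here $\kappa=(b-1)/b$, so \eqref{eq:basic} forces $T=0$ and $\Gamma=V_0=\kappa$.  Then
\eqref{eq:global} gives $\eta\ge1$, that is, $\sup_i\Pr[x_i\in J]=1$.  The supremum is attained,
because the $\delta_i$ of Lemma~\ref{lem:level} are summable.
\end{proof}

The case $j=2$ is proved in Appendix~\ref{app}.

\subsection{An upper bound for every residue}

\begin{theorem}\label{thm:all}
Fix $b\ge3$ and $1\le r<b$, and put $\lambda=\ln(b/r)$.  For $k=bq+r$ and $q\to\infty$,
\[
\frac{m_b(k)}{N_b(k)}\le1+\frac{E+o(1)}q,\qquad
E=\min\Bigl\{\kappa-\frac{r(b-r)}b,\ 6\lambda^2+13\lambda\Bigr\}.
\]
\end{theorem}

\begin{proof}
For a largest clique, in the first setting, we have $0\le\omega\le\omega^*$ and
$m_b(k)/N_b(k)=(1-\omega)/(1-\omega^*)$.  By \eqref{eq:natural} and
Proposition~\ref{prop:limit}, it suffices to show that every rule has $W\ge\kappa-E$.  The first
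bound is \eqref{eq:basic}.  Since $\kappa\le r\lambda$, for the second we may assume
$\Gamma\le r\lambda$, and it is enough to prove $W\ge r\lambda-6\lambda^2-13\lambda$.

Let $z_u=(1-d_u)_+$.  Obtain $y^u$ from $x$ by replacing each occurrence of $u$ by an
independent uniform symbol other than $u$, and put $\Theta_u=\E[z_u\mid y^u]$.

\medskip\noindent
\emph{Isoperimetry.}
Given $y^1$, each coordinate of $x$ agrees with $y^1$ independently with probability
$p=1-1/b$, and equals $1$ otherwise.  By \eqref{eq:cone}, the event $z_1\ge t$ is increasing in
the set of agreements.  Let $\theta_t$ be its conditional probability.  The biased
edge-isoperimetric inequality (see \cite{EKL}) says that the expected number of pivotal
coordinates of this event is at least $p^{-1}\theta_t\log_p\theta_t\ge b\theta_t\ln(1/\theta_t)$.
Sum over $t\ge1$, use $\sum_t\theta_t=\Theta_1$, and average over $y^1$.  By \eqref{eq:mean},
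\begin{equation}\label{eq:iso}
\frac b{b-1}\Gamma\ge b\,\E\bigl[\Theta_1\ln_+(1/\Theta_1)\bigr].
\end{equation}

\medskip\noindent
\emph{The $\Theta_u$ are close to each other.}
Write $\Theta_1=f(y^1)$.  Then $\Theta_2=f(\tau y^2)$, where $\tau$ exchanges $1$ and $2$.  The
words $y^1$ and $\tau y^2$ are uniform over $\{2,\dots,b\}$, and their pairs of entries in
different coordinates are independent.  They differ in a coordinate only if one entry is $2$ and
the other is some $c\ge3$.  Each of these $2(b-2)$ possibilities has probability $1/(b(b-1))$.
Changing one coordinate at a time, and then using \eqref{eq:cone} and \eqref{eq:mean}, gives
\begin{equation}\label{eq:close}
\E|\Theta_1-\Theta_2|\le\frac{2(b-2)}{b(b-1)}\sum_i\E|\Delta_i^{23}d_1|\le\frac{4\Gamma}{(b-1)^2}.
\end{equation}

\medskip\noindent
\emph{Combining the estimates.}
Put $\xi=r/b$.  Define $\Psi(t)=\lambda-t/\xi$ on $[0,\xi]$, and $\Psi(t)=\ln_+(1/t)-1$ for
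$t\ge\xi$.  This function is $(1/\xi)$-Lipschitz with values in $[-1,\lambda]$.  On each of
$[0,\xi]$, $[\xi,1]$, and $[1,\infty)$, the inequality $\ln z\le z-1$ gives
\[
t\ln_+(1/t)\ge\xi\lambda+(t-\xi)\Psi(t).
\]
The $\Theta_u$ are identically distributed, so the right side of \eqref{eq:iso} is at least
\[
r\lambda+\sum_u\E\bigl[(z_u-\xi)\Psi(\Theta_u)\bigr]
=r\lambda+\E\Bigl[\Bigl(\sum_uz_u-r\Bigr)\Psi(\Theta_1)\Bigr]
+\sum_{u>1}\E\bigl[z_u(\Psi(\Theta_u)-\Psi(\Theta_1))\bigr].
\]
We have $\sum_uz_u-r=\sum_u(d_u-1)_+$, which is at most the contribution of the positive
entries of $d$ to $s(d)$.  Also
\[
z_u|\Psi(\Theta_u)-\Psi(\Theta_1)|\le\frac{\lambda+2}\xi|\Theta_u-\Theta_1|+(\lambda+1)(z_u-\lambda-2)_+.
\]
The last term vanishes unless $d_u<0$, in which case it is at most
$(z_u-1)^2/4\le d_u(d_u-1)/2$.  By \eqref{eq:close} and $b\ge3$, it follows that
\[
\frac b{b-1}\Gamma\ge r\lambda-T-\frac{6(\lambda+2)}r\Gamma.
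\]
As $\Gamma\le r\lambda$ and $r\le b-1$, this gives $W\ge r\lambda-\lambda-6\lambda(\lambda+2)$.
\end{proof}

\section{The Top Two Residues}\label{sec:exact}

\begin{theorem}\label{thm:main}
For every $b\ge2$ there is a $k_0$ such that $m_b(k)=N_b(k)$ whenever $k\ge k_0$ and
$k\equiv-1$ or $-2\pmod b$.  Consequently, $m_3(k)=N_3(k)$ for all sufficiently large $k$.
\end{theorem}

The lower bound and the case $r=0$ are in \cite{AS}, so we need the upper bound for
$j\in\{1,2\}$ with $j<b$.  We first treat $j'=1$ in both settings.  We then apply the result to
the block containing the element singled out by the dictator.

\subsection{One small block}

\begin{proposition}\label{prop:one}
There is a $\gamma_0>0$ such that the following holds for large $q$, in either setting with
$j'=1$.  If $\gamma\le\gamma_0$, then
\[
\omega\ge\omega^*+(\gamma-\omega^*)_+/Q.
\]
\end{proposition}

\begin{proof}
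For $v\in V$, let $\mathcal G$ be the family of balanced partitions of $V$ whose block of size
$q$ contains $v$.  This is a copy of the construction on $V$.  Let $\mathcal N$ be the event
that the position of $v$ in $\rho$ is divisible by $Q$.  Outside $\mathcal N$ exactly one
partition in $\mathcal G$ covers $\rho$, and on $\mathcal N$ none does.  Thus
$\Pr[\mathcal N]=\omega^*$.  Let $\mathcal Z$ be the event that a partition in
$\mathcal G\setminus C_A$ covers $\rho$, and put $y=\Pr[\mathcal Z]$.  Then $y\ge(\gamma-\omega^*)_+$
and
\begin{equation}\label{eq:split}
\omega-\omega^*=y-\E[w;\mathcal Z]-\E[w;\mathcal N].
\end{equation}

Let $\delta>0$ be a small constant, to be chosen below.  There is a $\gamma_0>0$ such that, for
large $q$, the inequalities $\gamma\le\gamma_0$ and $\omega\le\omega^*+\gamma_0/Q$ imply that
$y\le\delta$ for some $v$.  Otherwise a sequence of counterexamples with $\gamma_0\to0$ would
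contradict Proposition~\ref{prop:limit} and Theorem~\ref{thm:dictator}.  If
$\omega>\omega^*+\gamma_0/Q$ we are done, so fix $v$ with $y\le\delta$.

We claim that $\E[w;\mathcal N]\le Ky/Q$.  Fix $\alpha$ and a member $R\notin\mathcal G$, and
condition on $R$ covering $\alpha\rho$.  If a block of $R$ meets both $A$ and $V$, its part in $V$
comes first in $\rho$.  The blocks inside $V$ follow in random order, and all these sets are
ordered internally at random.

Suppose that $R$ is regular.  Then either $v$ is uniform in an interval of length at least $Q/2$,
or it lies in an initial interval of $\rho$ of length less than $Q/2$.  So $\mathcal N$ has
conditional probability at most $2b/Q$.  Suppose instead that $R$ is irregular.  Then
$w\le Q^{-2}$.  With conditional probability at least $1/(bk)$, the element $v$ is first or last
in $\rho$, and $\mathcal N$ fails.  In both cases, the contribution of $R$ to $\E[w;\mathcal N]$ is
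at most $K/Q$ times the probability that $R$ covers $\sigma$ and $\mathcal N$ fails.  These events
are disjoint for different $R$ and are contained in $\mathcal Z$.  This proves the claim.

Next identify $\mathcal G$, with its large blocks labelled, with the words on $V\setminus\{v\}$ whose
symbol counts are $q-1,Q,\dots,Q$.  The set $\mathcal G\setminus C_A$ has density between $y$ and
$2y$.  Apply Theorem~\ref{thm:FOW}(i) to it, and apply Lemma~\ref{lem:swap} with
$\mathcal H=\mathcal G$.  In that lemma, with probability at least $1/(2b)$, the element $v$ lies in
the small block and is fixed by the transposition.  Hence
\[
\Pr[\mathcal Z\text{ holds and $\sigma$ is uncovered}]\ge\frac{y\ln(1/(2\delta))}{KQ}.
\]
Since $w\le1+1/q$, equation \eqref{eq:split} now gives
\[
\omega-\omega^*\ge\frac yQ\Bigl(\frac{\ln(1/(2\delta))}K-K\Bigr).
\]
The constants here do not depend on $\delta$, so for small $\delta$ the right side is at least $y/Q$.
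\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $j=1$]
If $|C|>N_b(k)$, then in the first setting $\gamma=\omega<\omega^*\le\gamma_0$.  This contradicts
Proposition~\ref{prop:one}.
\end{proof}

\subsection{Two small blocks}

Suppose that $j=2<b$ and that $|C|>N_b(k)$ along a sequence with $q\to\infty$.  Apply
Proposition~\ref{prop:limit} in the first setting, together with Theorem~\ref{thm:dictator}.  After
passing to a subsequence and relabelling, there are at least $(1-o(1))N_b(k)$ members in which the
element $1$ lies in a block of size $q$.

We now move to the second setting, with $A$ a uniform $q$-set containing $1$, and display the
dependence of $\omega,\omega^+,\gamma$ on $A$.  The ordering $\sigma$ is uniform among those beginning
with $1$, and $N_b(k)=\binom{k-1}{q-1}N_{b-1}(k-q)$.  Therefore
\begin{equation}\label{eq:average}
\E\,\omega(A)=1-(1-\omega^*)\frac{|C|}{N_b(k)}<\omega^*,\qquad \E\,\gamma(A)=o(1).
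\end{equation}
Proposition~\ref{prop:one} handles the sets $A$ with $\gamma(A)\le\gamma_0$.  The other sets are rare,
and we show that their boundary pays for them.  Let $\sigma'$ be obtained from $\sigma$ by exchanging
positions $q$ and $q+1$, and let $A'$ be the set of its first $q$ elements.

\begin{lemma}\label{lem:boundary}
For every $A$, we have $\E[(\gamma(A)-\gamma(A'))_+\mid A]\le K(\omega^+(A)+1/Q)$.
\end{lemma}

\begin{proof}
Suppose that a member with block $A'$ covers $\sigma'$.  It does not cover $\sigma$.  So any member
covering $\sigma$ must separate positions $q$ and $q+1$, since otherwise it would cover $\sigma'$ too.  If
such a member is regular, then $A$ is one of its blocks.  Thus $\sigma$ is vacant or is covered by a
regular member of $C_A$.

Condition on $A$ and $A'$.  This fixes the first element $v$ of $\rho$, and similarly for $\sigma'$.  If
$P$ is a partition of $V$ with $t$ blocks, and $B$ is its block containing $v$, then $P$ covers $\rho$
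with conditional probability $\mu(P)|V|/(t|B|)$.  As in Lemma~\ref{lem:weights}, this is at least
$(1-1/Q)\mu_0$ for $t\le b'$.  Applying this to $A'$, a member of $C_{A'}$ covers $\sigma'$ with conditional
probability at least $1-\gamma(A')-1/Q$.

For a regular $P\in C_A$ with block sizes $Q-d_a$ and weight $w$, Lemma~\ref{lem:weights} gives
\[
|d_a|/Q\le\min\{1,(1+s(d))/Q\}\le1/Q+2(1-w).
\]
Also $\mu(P)=\mu_0+(1-w)\mu(P)$.  Hence $P$ covers $\rho$ with conditional probability at most
$\mu_0+K\mu(P)(1-w+1/Q)$.  The sum of these bounds is at most $1-\gamma(A)+K(\omega^+(A)+1/Q)$.  Consequently
\[
\gamma(A)-\gamma(A')\le\Pr[\sigma\text{ is vacant}\mid A,A']+K(\omega^+(A)+1/Q).
\]
The right side is nonnegative.  Average over $A'$ and use \eqref{eq:plus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $j=2$]
Put $p_1=\Pr[\gamma(A)>\gamma_0]$ and $p_2=\Pr[\gamma(A)>\gamma_0/2]$.  By \eqref{eq:average}, $p_2=o(1)$.  If
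$p_1=0$, then Proposition~\ref{prop:one} already contradicts \eqref{eq:average}, so assume $p_1>0$.  Put
\[
S=\E\bigl[\omega^+(A)+1/Q;\ \gamma(A)>\gamma_0/2\bigr].
\]
The set $A'$ is obtained from $A$ by a uniform transposition of $[k]\setminus\{1\}$, conditioned to change
$A$.  By Lemma~\ref{lem:boundary} and Theorem~\ref{thm:FOW}(i),
\[
KS\ge\int_{\gamma_0/2}^{\gamma_0}\Pr[\gamma(A)>t\ge\gamma(A')]\,dt\ge\frac{p_1\ln(1/p_2)}{KQ}.
\]

For every $A$, equations \eqref{eq:plus} and \eqref{eq:natural} give
$\omega(A)-\omega^*\ge\omega^+(A)-K/Q$.  If $\gamma_0/2<\gamma(A)\le\gamma_0$, then Proposition~\ref{prop:one}
also gives $\omega(A)-\omega^*\ge\gamma_0/(3Q)$.  A convex combination of these two bounds yields
$\omega(A)-\omega^*\ge(\omega^+(A)+1/Q)/K$ in this range.  If $\gamma(A)\le\gamma_0/2$, then
$\omega(A)\ge\omega^*$.  Adding the three ranges,
\[
\E\,\omega(A)-\omega^*\ge\frac SK-\frac{Kp_1}Q\ge\frac{p_1}Q\Bigl(\frac{\ln(1/p_2)}K-K\Bigr)>0
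\]
for large $q$.  This contradicts \eqref{eq:average}.
\end{proof}

\section{Concluding Remarks and Open Problems}

The conjecture of Alon and Sivashankar is now known for $r\in\{0,b-2,b-1\}$.  We have not proved it
for $1\le r\le b-3$, and the first open case is $b=4$ with $k\equiv1\pmod4$.

The natural next question is whether Theorem~\ref{thm:dictator} holds for all $j$.  If every $(b,j)$-rule
has cost at least $\kappa$, then Proposition~\ref{prop:limit} gives $m_b(k)=(1+o(1/q))N_b(k)$ in that residue
class.  The proof of Theorem~\ref{thm:all} shows that the least cost is within $O((\log b)^2)$ of $\kappa$.
An exact result would also need a version of Proposition~\ref{prop:one} for several small blocks.

Our compactness argument gives no explicit $k_0$.  For $r=0$, the threshold in \cite{AS} is of order
$b\log b$.  It would be interesting to know whether the same order suffices in Theorem~\ref{thm:main}.

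\appendix
\section{The Dictator Argument for \texorpdfstring{$j=2$}{j=2}}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:dictator} for $j=2$]
Put $\eta_0=(b-2)/(b(b-1))$, so that $\kappa=(2b-1)\eta_0$.  Assume $W\le\kappa$.  By \eqref{eq:basic},
$\Gamma\ge(2b-2)\eta_0$, and hence $T\le\eta_0$.  Since $|F_a-d_a|\le d_a(d_a-1)/2$, we also have
$\E\bigl||J|-2\bigr|\le T$.

\medskip\noindent
\emph{Finding an influential coordinate.}
We claim that some $i$ satisfies
\begin{equation}\label{eq:eps}
\eps:=\Pr[x_i\notin J]<\frac{(b-1)(b-2)}{b^2}.
\end{equation}
Otherwise $\Pr[x_i\in J]\le(3b-2)/b^2$ for all $i$, and in \eqref{eq:global} we have
$\eta\le\eta_0+T/(b-1)$.

If $b=3$, then $|J|\in\{1,2\}$, so $V_0=2/3$.  Thus \eqref{eq:global} gives
\[
W\ge\frac{16}{19+3T}+T\ge\frac{16}{19}>\frac56=\kappa.
\]
If $b\ge4$, then $\eta\le(b-2)/(b-1)^2\le2/9$, so \eqref{eq:global} gives $\Gamma\ge6V_0/5$.  Moreover,
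\[
|J|(b-|J|)-2(b-2)=(|J|-2)(b-2-|J|)\ge-(b-1)\bigl||J|-2\bigr|,
\]
so $V_0\ge(2b-2)\eta_0-(1-1/b)T$.  Since $T\le\eta_0$,
\[
W\ge\frac65V_0+T>\frac65(2b-2)\eta_0-\frac{\eta_0}5\ge(2b-1)\eta_0=\kappa.
\]
Both cases are impossible, which proves the claim.

\medskip\noindent
\emph{Splitting the cost.}
Fix $i$ as in \eqref{eq:eps}, and condition on $x_i=1$.  By (R2), this does not change $\eps$, $T$, or the
expectations defining the $\chi_l$.  From now on $\E$, $I_{ac}$, $X$, and $Y$ refer to the other coordinates.  Put
\[
e=d_1,\qquad h=\one[e\le0],\qquad h'=\one[e\le-1],
\]
so that $\E h=\eps$ and $\chi_i=\E e-2/b$.  For $l\ne i$, the matrix $M_{au}=\E\,d_u(x^{l\to a})$ has row sums $2$
and trace $b\chi_l+2$.  Hence
\[
b(b-1)\chi_l=\sum_{1<a<c}(M_{aa}-M_{ac}-M_{ca}+M_{cc})+\sum_{a>1}(M_{11}-M_{a1}).
\]
Sum over $l$, and use $(b-1)\kappa=(b-1)(1-2/b)+(b-2)$.  This gives
\begin{equation}\label{eq:identity}
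(b-1)(W-\kappa)=(b-1)\E[e-1+s(d)]-(b-2)+\sum_{1<a<c}I_{ac}(g_{ac})+X(e).
\end{equation}

\medskip\noindent
\emph{Bounding the influence terms.}
Let $n$ be the number of pairs $1<a<c$ with $d_a\ne d_c$, and let $m$ be the number of $a>1$ with $d_a\ge0$.
Lemma~\ref{lem:pair}(ii) with $U=\{1\}$ gives
\[
\sum_{1<a<c}I_{ac}(g_{ac})\ge\E n+Y(h)/2.
\]
Clearly $X(e)\ge X(h)+X(h')$.  Let $\tau$ exchange the symbols $1$ and $a$ in all coordinates other than $i$.  By
(R2) and \eqref{eq:cone}, $e(\tau x)=d_a(x^{i\to a})\ge d_a(x)$.  So Lemma~\ref{lem:pair}(i) gives
\[
I_{1a}(h)\ge\Pr[h(x)=1,\ h(\tau x)=0]\ge\Pr[e\le0<d_a],
\]
and in the same way $I_{1a}(h')\ge\Pr[e\le-1<d_a]$.  Therefore
\[
X(h)\ge\E[h|J|]\ge2\eps-\Pr[h=1,\ |J|=1],\qquad X(h')\ge\E[h'm].
\]
Setting a coordinate to $1$ cannot increase $h$, so Lemma~\ref{lem:level} applies to $h$ with
$\eta\le b\eps/(b-1)<1$.  It follows that
\begin{align*}
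X(h)+\frac{Y(h)}2&\ge\frac12\Bigl(1-\frac{b\eps}{b-1}\Bigr)X(h)+b\eps(1-\eps)\\
&\ge(3+\zeta)\eps-\frac12\Pr[h=1,\ |J|=1],
\end{align*}
where $\zeta=b-2-b^2\eps/(b-1)$.  By \eqref{eq:eps}, $\zeta>0$.  Substituting into \eqref{eq:identity} gives
$0\ge\zeta\eps+\E\Phi$, where
\[
\Phi=(b-1)(e-1+s(d))-(b-2)+n+h\Bigl(3-\frac12\one[|J|=1]\Bigr)+h'm.
\]

\medskip\noindent
\emph{The pointwise estimate.}
We show that $\Phi\ge0$.  Put $s'=s(d_2,\dots,d_b)$, so that
\[
e-1+s(d)=(e-1)(e+2)/2+s'.
\]
Note that $n\ge b-2$ unless $d_2=\cdots=d_b$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e\ge2$, then $\Phi\ge2(b-1)-(b-2)>0$.
\item If $e=1$, then $d_2,\dots,d_b$ sum to $1$ and are not all equal.  So $\Phi\ge(b-1)s'$.
\item If $e=0$ and $s'=0$, then $|J|=2$ and $n=2(b-3)$.  So $\Phi=0$.
\item If $e=-1$ and $s'=0$, then $b\ge4$, $|J|=3$, $n=3(b-4)$, and $m=b-1$.  So $\Phi=2b-7>0$.
\item In the remaining cases $e\le0$ and $e-1+s(d)\ge0$.  If $d_2=\cdots=d_b$, their common value is positive.
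Then $e=0$ would put us in case (iii), so $h'm=b-1$.  In any event $n+h'm\ge b-2$, and $\Phi\ge5/2$.
\end{enumerate}
Hence $\eps=0$ and $\Phi=0$ almost surely.  By (i) and (ii), this means that $e=1$ and $s'=0$ almost surely.  Thus
$i$ is a dictator.
\end{proof}

\end{document}
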